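\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sy}{\operatorname{Sym}}
\newcommand{\Ork}{\operatorname{Ork}}
\newcommand{\al}{\operatorname{al}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Span}[1]{\left\langle\,#1\,\right\rangle}

\begin{document}
\title{The Maximum Open Rank of Ternary Forms\\ and Bounds in Four Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The open rank of a form is the number of powers of linear forms needed to express it when an arbitrary proper closed set of linear forms is forbidden. Ballico and De Paris proved that its maximum for essentially ternary quartics is eight. We find the maximum in every degree $d\ge2$: it is $\lfloor(d^2+4d)/4\rfloor$. In four variables we show that the maximum is $d^3/24+O(d^2)$ and that it exceeds the generic rank by at least $d^2/8-O(d)$. We also find the exact maximum for the quaternary forms whose general plane section has a middle catalecticant of maximal rank.\\
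Keywords: power sum, Waring rank, open rank, apolarity.\\
MSC 2020: 14N07, 15A69, 13H10.
\end{abstract}

\section{Introduction}

The \emph{Waring rank} of a form $f$ of degree $d$ is the least $r$ such that
\[
f={v_1}^d+\cdots+{v_r}^d
\]
for some linear forms $v_i$. Its maximum $\rk(n,d)$ over the forms in $n$ variables is hard to bound by induction, since an inductive step usually needs the $v_i$ to stay away from some special locus. For this reason Jelisiejew \cite{J}, developing an idea of Bia\l ynicki-Birula and Schinzel \cite{BBS}, introduced the \emph{open rank}: the least $r$ for which the $v_i$ can be found outside any prescribed proper closed cone. Its maximum over the forms of degree $d$ that depend essentially on $n$ variables is denoted by $\Ork(n,d)$.

Few values of this function are known. Jelisiejew proved that $\Ork(2,d)=d$, $\Ork(n,2)=n$, $\Ork(3,3)=5$, and that
\begin{equation}\label{Rec}
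\Ork(n,d)\le\Ork(n-1,d)+\Ork(n,d-1)\qquad(n,d\ge3)
\end{equation}
(see \cite[Theorems~4 and~5]{J}). The main theorem of Ballico and De Paris \cite{BD} is $\Ork(3,4)=8$, and to our knowledge no further value has been published. For large $d$, a better estimate than those given by \eqref{Rec} comes from Blekherman and Teitler \cite{BT}. They bound the rank by twice the generic rank, writing a form as the sum of two general forms, and this argument works for open rank too. It gives about $d^2/3$ in three variables and $d^3/12$ in four. For the ordinary rank of ternary forms more is known: by \cite{BuT}, \cite{D4} and \cite{D3}, $\rk(3,d)$ lies between $\lfloor(d^2+2d+5)/4\rfloor$ and $\lfloor(d^2+6d+1)/4\rfloor$.

Our main result, Theorem~\ref{Main}, settles the ternary case for open rank:
\begin{equation}\label{Formula}
\Ork(3,d)=\left\lfloor\frac{d^2+4d}4\right\rfloor\qquad\text{for all }d\ge2\;.
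\end{equation}
The sequence $3,5,8$ thus continues with $11,15,19,24,\ldots$ If forms that depend on fewer variables are admitted, the maximum goes up by exactly one, and we determine the forms that attain it. Since rank is at most open rank, \eqref{Formula} also lowers the upper bound of \cite{D3}.

The lower bound, in Section~\ref{Low}, is a direct extension of \cite[Example~3.4]{BD} and rests on an inequality of Derksen and Teitler \cite{DT}. The upper bound is proved in Section~\ref{Ter}. As in \cite{BD} and \cite{D3}, the work is done by binary forms, but we do not split $f$ along an apolar union of lines. Instead we subtract powers so as to make the remainder divisible by higher and higher powers of one linear form $z$. We keep track of a condition on tangent spaces, which lets us move $z$ and the summands already chosen. This removes the need for a case analysis.

Two ingredients have precedents. Bernardi and Ranestad \cite{BR} bound the cactus rank by concentrating an apolar scheme at one point, and the number $\beta(n,d)$ defined below is their bound. The use of a surjective differential together with a rescaling to bound the rank of every tensor appears in the work of Buczy\'nski and Micha\l ek \cite[Section~2]{BM}.

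In Section~\ref{Qua} we turn to four variables and prove that
\[
\frac{d^3}{24}+\frac{3d^2}8+O(d)\;\le\;\Ork(4,d)\;\le\;\frac{d^3}{24}+\frac{d^2}2+O(d)\;.
\]
There we obtain a sharp bound only under a hypothesis on plane sections. The exact value of $\Ork(4,d)$ remains open.

\section{Preparation}

The ground field $\K$ is algebraically closed of characteristic zero, and $d\ge2$ throughout. We adopt the notation of \cite{BD}. Thus $S_\bullet=\Sy^\bullet S_1$ and $S^\bullet=\Sy^\bullet S^1$ are dual polynomial rings in $n$ variables. An element $p\in S^\bullet$ acts on $S_\bullet$ as a differential operator $\partial_p$ with constant coefficients, and it is also a polynomial function on $S_1$. The \emph{apolar ideal} of $f\in S_d$ is $I_f:=\{p:\partial_pf=0\}$, and the \emph{apolar length} is $\al f:=\dim S^\bullet/I_f$. The form $f$ \emph{depends essentially on $n$ variables} when $I_f$ contains no nonzero linear form.

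\begin{definition}
For a closed subset $X\subsetneq\Ps S_1$, let $U_X$ be the open set of nonzero $v\in S_1$ with $\Span v\notin X$. For $f\in S_d$, let $\Ork(f,X)$ be the least $r$ such that $f={v_1}^d+\cdots+{v_r}^d$ with all $v_i\in U_X$. The \emph{open rank} of $f$ is $\Ork f:=\max_X\Ork(f,X)$.
\end{definition}

The open rank depends on the ambient space $S_1$, and not only on the variables that occur in $f$.

Whenever a nonzero $z\in S_1$ is singled out, we fix a complement $B_1$ of $\Span z$ and put $B_\bullet:=\Sy^\bullet B_1$, so that $S_\bullet=B_\bullet[z]$. Dually $S^\bullet=B^\bullet[\zeta]$, where $B^1$ consists of the linear forms that vanish on $z$, while $\zeta(B_1)=0$ and $\zeta(z)=1$. We write $H\subset\Ps S_1$ for the hyperplane $\zeta=0$.

We shall use the following classical facts, for which see \cite{IK}.
\begin{itemize}
\item (Apolarity lemma.) The ideal of distinct points $\Span{v_1},\ldots,\Span{v_r}$ is contained in $I_f$ if and only if $f$ is a linear combination of the ${v_i}^d$.
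\item The apolar ideal of a nonzero binary form $g$ of degree $d$ is generated by two coprime forms of degrees $a$ and $d+2-a$, with $1\le a\le\lfloor d/2\rfloor+1$. The number $a$ is the \emph{length} of $g$, and $a=1$ only for $d$-th powers. For $0\le j\le d$, the derivatives of order $j$ of $g$ span a space of dimension $\min\{j+1,a,d-j+1\}$.
\item The Hilbert function of $S^\bullet/I_f$ is symmetric about $d/2$. A general form of degree $d$ in $n-1$ variables has apolar length
\[
\beta(n,d):=\sum_{j=0}^d\min\left\{\binom{j+n-2}{n-2},\binom{d-j+n-2}{n-2}\right\}\;.
\]
\end{itemize}
In particular $\beta(3,d)=\lfloor(d+2)^2/4\rfloor$, and
\begin{equation}\label{Beta4}
\beta(4,d)=\begin{cases}(d+2)(d+3)(d+4)/24&\text{for even }d\;,\\(d+1)(d+3)(d+5)/24&\text{for odd }d\;.\end{cases}
\end{equation}

We also need the theorem of Gordan and Noether (\cite{GN}; see also \cite{Lo}): \emph{if $n\le4$ and $f$ depends essentially on $n$ variables, then the Hessian determinant of $f$ is not identically zero.} Equivalently, the gradient map $S^1\to S_1$, $l\mapsto\partial_{l^{d-1}}f$, is dominant.

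Finally, we record the form of the implicit function theorem that we shall use.

\begin{lemma}\label{IFT}
Let $\Omega$ be an open subset of an affine space, $W$ a finite-dimensional vector space and $E:\Omega\times\K\to W$ a morphism. Suppose that $E(P,0)=0$ and that $E(\cdot,0)$ has surjective differential at $P$. Then every open neighbourhood of $(P,0)$ contains a point $(P',\varepsilon)$ such that $\varepsilon\ne0$, $E(P',\varepsilon)=0$ and $E(\cdot,\varepsilon)$ has surjective differential at $P'$.
\end{lemma}
\begin{proof}
Shrink the neighbourhood so that the partial differential is surjective at all its points. On it, the map $(P',\varepsilon)\mapsto(E(P',\varepsilon),\varepsilon)$ is smooth, hence open. The image contains $(0,0)$, so it contains $(0,\varepsilon)$ for some $\varepsilon\neq0$.
\end{proof}

\section{Open rank in comparison with apolar length}\label{Low}

The next inequality is a special case of one that goes back to \cite{DT} (see also \cite[Prop.~3]{BuT}). We include the short proof.

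\begin{lemma}\label{DTb}
If $g\in B_d$ is regarded as an element of $S_d$, then $\Ork(g,H)\ge\al g$.
\end{lemma}
\begin{proof}
Let $Z\subset\Ps S_1\setminus H$ be the set of points of a decomposition of $g$, and let $I$ be its ideal. Since $\zeta$ is a nonzerodivisor on $S^\bullet/I$, the ideal $I+(\zeta)$ has colength $\sharp Z$. It is contained in $I_g$, by the apolarity lemma and because $\partial_\zeta g=0$.
\end{proof}

\begin{example}\label{Ex}
Let $g\in B_d$ be general and $f:=g+z^d$. Then $f$ depends essentially on $n$ variables. Since $\Span z\notin H$, adding the summand $-z^d$ to a decomposition of $f$ that avoids $H$ gives a decomposition of $g$ that avoids $H$. Hence $\Ork(f,H)\ge\al g-1$, and therefore
\[
\Ork(n,d)\ge\beta(n,d)-1\;.
\]
For $(n,d)=(3,4)$, compare \cite[Example~3.4]{BD}.
\end{example}

For binary forms in the plane, Lemma~\ref{DTb} gives the exact value.

\begin{proposition}\label{Bin}
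Assume $\dim S_1=3$ and let $g\in B_d$ be nonzero, of length $a$. As an element of $S_d$, the form $g$ has open rank $a(d+2-a)$.
\end{proposition}
\begin{proof}
Put $b:=d+2-a$. Since $\al g=ab$, Lemma~\ref{DTb} gives $\Ork g\ge ab$. Let $p\in B^a$ and $q\in B^b$ generate $I_g\cap B^\bullet$. The map $(p,q):B_1\to\K^2$ is finite and generically smooth. Hence, for general $\lambda,\mu\in\K$, the complete intersection $(p-\lambda\zeta^a,\,q-\mu\zeta^b)\subseteq I_g$ is the ideal of $ab$ distinct points outside $H$. These points give a decomposition of $g$. The automorphisms of $S_1$ that are the identity on $B_1$ and send $z$ to $z+w$, with $w\in B_1$, fix $g$ and act on $\Ps S_1\setminus H$ as the group of translations. A general one moves our points off any given closed $X\subsetneq\Ps S_1$.
\end{proof}

\begin{remark}
It follows that $x^4+y^4+(x+y)^4\in\K[x,y,z]$ has open rank $9$. So Propositions~4.15 and~4.17 of \cite{BD} have to be read with the hypothesis that the quartic is essentially ternary; the proof of the former omits the case of a degree three scheme contained in a line. The equality $\Ork(3,4)=8$ is not affected, and we do not use those propositions.
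\end{remark}

\section{Maximum Open Rank for Ternary Forms}\label{Ter}

In this section $\dim S_1=3$. We fix $f\in S_d$ and a closed $X\subsetneq\Ps S_1$, and write $U:=U_X$. For $\mathbf v=(v_1,\ldots,v_r)\in U^r$, we put
\[
R(\mathbf v):=f-\sum_{i=1}^r{v_i}^d\;,\qquad T(\mathbf v):=\sum_{i=1}^r{v_i}^{d-1}S_1\;.
\]
Thus $T(\mathbf v)$ is the image of the differential of $R$ at $\mathbf v$. As usual, $S_j=0$ for $j<0$.

\begin{definition}\label{Partial}
A \emph{partial decomposition} of $f$ of \emph{order} $m\ge0$ with $r$ summands is a pair $(\mathbf v,z)\in U^r\times U$ such that
\begin{itemize}
\item[(a)] $R(\mathbf v)\in z^mS_{d-m}$,
\item[(b)] $T(\mathbf v)+z^mS_{d-m}=S_d$.
\end{itemize}
It is \emph{strict} if $R(\mathbf v)$ is not divisible by $z^{m+1}$.
\end{definition}

There is always a partial decomposition of order $0$ with no summands, and one of order greater than $d$ is a decomposition of $f$ that avoids $X$. Our plan is to pass from the first kind to the second by raising the order two units at a time. Condition (b) ensures that we may always start from a strict partial decomposition.

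\begin{lemma}\label{Move}
Let $(\mathbf v,z)$ be a partial decomposition with $R(\mathbf v)\ne0$. Then there is a strict partial decomposition with the same order and the same number of summands.
\end{lemma}
\begin{proof}
Let $m$ be the order and $r$ the number of summands. For $\mathbf v'\in U^r$ and $w\in B_1$ there is a unique expansion
\begin{equation}\label{Exp}
R(\mathbf v')=\sum_{j=0}^d(z+w)^jR_j(\mathbf v',w)\;,\qquad R_j(\mathbf v',w)\in B_{d-j}\;,
\end{equation}
and the $R_j$ are polynomial maps. Let $V$ be the set of all $(\mathbf v',w)$ such that $(\mathbf v',z+w)$ is a partial decomposition of order $m$. Condition (a) says that $(R_0,\ldots,R_{m-1})$ vanishes. Condition (b) says that the differential of this map with respect to $\mathbf v'$ is surjective. Hence $V$ is locally closed and smooth, and its tangent space at each point is the common kernel of $\mathrm dR_0,\ldots,\mathrm dR_{m-1}$.

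Since $R(\mathbf v)\ne0$, there is a least $s$ such that $R_s$ does not vanish identically on $V$. Clearly $s\ge m$, and we have to show that $s=m$. Suppose that $s>m$, and choose $P\in V$ with $R_s(P)\ne0$ and a nonzero $u\in B_1$. The left-hand side of \eqref{Exp} does not depend on $w$, so differentiation in the direction $(0,u)$ gives
\[
(\mathrm dR_j)_P(0,u)=-(j+1)\,u\,R_{j+1}(P)\qquad(0\le j<d)\;.
\]
For $j\le m-1$ we have $j+1<s$, and the right-hand side is zero. Thus $(0,u)$ is tangent to $V$ at $P$. For $j=s-1$ the right-hand side is not zero. This is impossible, because $R_{s-1}$ vanishes identically on $V$.
\end{proof}

The step that raises the order needs only an elementary property of binary forms.

\begin{lemma}\label{Nodes}
Let $g\in B_e$ be nonzero, with $e\ge1$. There are pairwise independent $u_0,\ldots,u_e\in B_1$ and nonzero scalars $\alpha_i,\tau_i$ such that
\[
\sum_{i=0}^e\alpha_i{u_i}^e=g\;,\qquad\sum_{i=0}^e\alpha_i\tau_i{u_i}^{e-1}=0\;.
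\]
\end{lemma}
\begin{proof}
Choose general $l_0,\ldots,l_e\in B^1$, and nonzero $u_i\in B_1$ with $l_i(u_i)=0$. The ${u_i}^e$ form a basis of $B_e$, and this determines the $\alpha_i$. If $\alpha_i$ were zero, then $\prod_{j\ne i}l_j$ would annihilate $g$, which a general product of $e$ linear forms does not. Any $e$ of the $e+1$ powers ${u_i}^{e-1}$ form a basis of $B_{e-1}$. So these powers satisfy a linear relation with no zero coefficient, and this gives the $\tau_i$.
\end{proof}

\begin{lemma}\label{Step}
If $f$ has a strict partial decomposition of order $m\le d$ with $r$ summands, then it has a partial decomposition of order $m+2$ with $r+d-m+1$ summands.
\end{lemma}
\begin{proof}
Let $(\mathbf v,z)$ be the given partial decomposition and $e:=d-m$. If $e=0$, then $R(\mathbf v)=(\lambda z)^d$ with $\lambda\ne0$, and we append $\lambda z$ to $\mathbf v$. Condition (b) holds because $z^d\in z^{d-1}S_1$.

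Assume $e\ge1$. For $\mathbf v'\in U^r$ write
\[
R(\mathbf v')=\sum_{j=0}^d\binom djz^jg_j(\mathbf v')\;,\qquad g_j(\mathbf v')\in B_{d-j}\;.
\]
Then $g_j(\mathbf v)=0$ for $j<m$, and $g_m(\mathbf v)\ne0$. Let $u_i,\alpha_i,\tau_i$ be given by Lemma~\ref{Nodes} for $g_m(\mathbf v)$. We look for new summands of the form
\[
h_i:=a_i\left(\frac\varepsilon{t_i}\right)^m\left(u_i+\frac{t_i}\varepsilon\,z\right)^d=\sum_{j=0}^d\binom djz^j\,a_i\left(\frac\varepsilon{t_i}\right)^{m-j}{u_i}^{d-j}\qquad(0\le i\le e)\;,
\]
with nonzero scalars $a_i,t_i,\varepsilon$. Up to nonzero factors that depend only on $\varepsilon$, the coefficients of $z^0,\ldots,z^{m+1}$ in $R(\mathbf v')-\sum h_i$ are
\begin{align*}
E_j&:=g_j(\mathbf v')-\varepsilon^{m-j}\sum_ia_i{t_i}^{j-m}{u_i}^{d-j}\qquad(0\le j<m)\;,\\
E_m&:=g_m(\mathbf v')-\sum_ia_i{u_i}^e\;,\\
E_{m+1}&:=\varepsilon g_{m+1}(\mathbf v')-\sum_ia_it_i{u_i}^{e-1}\;.
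\end{align*}
These expressions make sense for $\varepsilon=0$ too. They define a morphism $E$ on $\Omega\times\K$, where $\Omega:=U^r\times(\K^*)^{e+1}\times(\K^*)^{e+1}$ has coordinates $(\mathbf v',a,t)$. For $P:=(\mathbf v,\alpha,\tau)$ we have $E(P,0)=0$.

The differential of $E(\cdot,0)$ at $P$ is block triangular, with surjective diagonal blocks:
\begin{itemize}
\item $(E_0,\ldots,E_{m-1})$ depends only on $\mathbf v'$, and its differential is surjective by (b);
\item $E_m$ does not depend on $t$, and its derivatives $-{u_i}^e$ with respect to the $a_i$ span $B_e$;
\item the derivatives $-\alpha_i{u_i}^{e-1}$ of $E_{m+1}$ with respect to the $t_i$ span $B_{e-1}$.
\end{itemize}
Since $z\in U$, the conditions $\varepsilon u_i+t_iz\in U$ define an open neighbourhood of $(P,0)$. Let $(\mathbf v',a,t,\varepsilon)$ be a point of this neighbourhood given by Lemma~\ref{IFT}. Write $h_i={w_i}^d$, where $w_i\in U$ is a multiple of $\varepsilon u_i+t_iz$, and put $\mathbf v'':=(\mathbf v',w_0,\ldots,w_e)$.

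The equation $E=0$ says that $z^{m+2}$ divides $R(\mathbf v'')$. The partial derivatives of $R(\mathbf v')-\sum h_i$ with respect to $\mathbf v',a,t$ all lie in $T(\mathbf v'')$. They span $S_d$ modulo $z^{m+2}S_{d-m-2}$, because $E(\cdot,\varepsilon)$ has surjective differential. Hence $(\mathbf v'',z)$ is a partial decomposition of order $m+2$.
\end{proof}

\begin{proposition}\label{Complete}
If $f$ has a partial decomposition of order $m\le d+2$ with $r$ summands, then
\[
\Ork(f,X)\le r+\left\lfloor\frac{(d-m+2)^2}4\right\rfloor\;.
\]
\end{proposition}
\begin{proof}
We use descending induction on $m$. If $R(\mathbf v)=0$, and in particular if $m>d$, then $\Ork(f,X)\le r$. Otherwise Lemmas~\ref{Move} and~\ref{Step} and the inductive hypothesis give
\[
\Ork(f,X)\le r+(d-m+1)+\left\lfloor\frac{(d-m)^2}4\right\rfloor=r+\left\lfloor\frac{(d-m+2)^2}4\right\rfloor\;.\qedhere
\]
\end{proof}

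Taking $m=r=0$, we already get $\Ork f\le\beta(3,d)$ for every ternary form. This procedure spends $d+1$ summands to reach order two. We now show that $d$ are enough when $f$ is essentially ternary. The summands will be mixed polars of $f$, and the Gordan--Noether theorem keeps them off $X$.

\begin{proposition}\label{First}
If $f$ is essentially ternary, then it has a partial decomposition of order $2$ with $d$ summands.
\end{proposition}
\begin{proof}
Choose a general $z\in U$ and write
\[
f\equiv g+d\,z\,g_1\pmod{z^2}\;,\qquad g\in B_d\;,\quad g_1\in B_{d-1}\;.
\]
Since $f$ is not a $d$-th power, the curve $f=0$ in $\Ps S^1$ meets the general line $\Ps B^1$ in a finite set of at least two points. Hence $g$ is nonzero and is not a $d$-th power. By the Gordan--Noether theorem, the $l\in S^1$ with $\partial_{l^{d-1}}f\in U$ and $\partial_{l^d}f\ne0$ form a nonempty open cone. As $z$ is general, we can fix such an $l$ in $B^1$. Note that $\partial_{l^{d-1}}f\notin\Span z$, because $\partial_lz=0$.

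Consider on $(B^1)^d$ the nonzero symmetric multilinear form
\[
\Phi(l_1,\ldots,l_d):=\partial_{l_1\cdots l_d}\,g\;.
\]
It is irreducible as a polynomial. Indeed, the two factors in a nontrivial factorization would be multilinear in complementary nonempty sets of the arguments. Then, for some $j$ with $0<j<d$, the derivatives of order $j$ of $g$ would span a one-dimensional space, and $g$ would be a $d$-th power. So the hypersurface $Y\subset(B^1)^d$ given by $\Phi=0$ is irreducible.

Put $q_i:=\prod_{j\ne i}l_j$. Each of the following conditions defines a nonempty open subset of $Y$.
\begin{itemize}
\item For a given $i$, $\partial_{q_i}f\in U\setminus\Span z$. This holds at the point of $Y$ with $l_i=0$ and $l_j=l$ for all $j\ne i$.
\item For given $i\ne j$, the forms $l_i,l_j$ are independent. If this failed on all of $Y$, then $\Phi$ would divide $\det(l_i,l_j)$. This is excluded by the degree if $d>2$, and by the symmetry of $\Phi$ if $d=2$.
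\end{itemize}
Fix a point of $Y$ that satisfies all these conditions, and nonzero $u_i\in B_1$ with $l_i(u_i)=0$. By the apolarity lemma, and because the ${u_i}^{d-1}$ form a basis of $B_{d-1}$, we can write
\[
g=\sum_{i=1}^d\gamma_i{u_i}^d\;,\qquad g_1=\sum_{i=1}^d\eta_i{u_i}^{d-1}\;.
\]
The operator $\partial_{q_i}$ commutes with multiplication by $z$ and annihilates $z^2S_{d-2}$. Therefore
\[
\partial_{q_i}f=d!\,q_i(u_i)\left(\gamma_iu_i+\eta_iz\right)\;.
\]
It follows that $\gamma_i\ne0$ and $\gamma_iu_i+\eta_iz\in U$. Choose $v_i\in U$ with
\[
{v_i}^d=\gamma_i\left(u_i+\frac{\eta_i}{\gamma_i}\,z\right)^d\equiv\gamma_i{u_i}^d+d\,z\,\eta_i{u_i}^{d-1}\pmod{z^2}\;.
\]
Then $(\mathbf v,z)$ satisfies (a) with $m=2$. The spaces ${v_i}^{d-1}B_1$ span $B_d$ modulo $z$, and the forms $z{v_i}^{d-1}$ span $zB_{d-1}$ modulo $z^2$. Hence (b) holds as well.
\end{proof}

We can now prove the main result.

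\begin{theorem}\label{Main}
For every $d\ge2$ we have
\[
\Ork(3,d)=\left\lfloor\frac{d^2+4d}4\right\rfloor\;.
\]
When $\dim S_1=3$, the only forms in $S_d$ of larger open rank are the binary forms of length $\lfloor d/2\rfloor+1$, and their open rank is $\Ork(3,d)+1$.
\end{theorem}
\begin{proof}
If $f$ is essentially ternary, Propositions~\ref{First} and~\ref{Complete} give, for every $X$,
\[
\Ork(f,X)\le d+\left\lfloor\frac{d^2}4\right\rfloor=\beta(3,d)-1\;.
\]
By Example~\ref{Ex} this bound is attained. Every other nonzero form is binary, of some length $a\le\lfloor d/2\rfloor+1$, and has open rank $a(d+2-a)$ by Proposition~\ref{Bin}. This number increases strictly with $a$ in the given range, and its largest value is $\beta(3,d)$.
\end{proof}

\section{Bounds for Quaternary Forms}\label{Qua}

In this section $\dim S_1=4$ and $k:=\lfloor d/2\rfloor$. For a ternary form $g\in B_d$, let
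\[
c(g):=\dim\left\{p\in B^k:\partial_pg=0\right\}
\]
be the corank of its middle catalecticant. If $c(g)=0$, then $\al g=\beta(4,d)$ by the symmetry of the Hilbert function. For $f\in S_d$, let $\delta(f)$ be the minimum of $c(f\bmod z)$ over all nonzero $z\in S_1$. It is attained for general $z$, that is, on a general plane section of the surface $f=0$.

We need two results on Gorenstein ideals of height three in a polynomial ring.
\begin{itemize}
\item (Buchsbaum and Eisenbud \cite{BE}.) If the submaximal Pfaffians of an alternating matrix of odd size generate a proper ideal, this has height at most three, and it is Gorenstein when the height is three. Conversely, every homogeneous Gorenstein ideal of height three is minimally generated by such Pfaffians. For the apolar ideal of a ternary form of degree $d$, with minimal generators of degrees $a_i$, the entry $(i,j)$ of the matrix is homogeneous of degree $d+3-a_i-a_j$, and it is zero unless this number is positive.
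\item (Herzog \cite{He}.) If $I$ is a homogeneous radical Gorenstein ideal of height three, then $I/I^2$ is a maximal Cohen--Macaulay module over $S^\bullet/I$. Hence $S^\bullet/I^2$ is Cohen--Macaulay.
\end{itemize}
The construction of reduced sets of points from alternating matrices is well known (see \cite{GM}). We need to lift one given ideal, so we supply the details.

\begin{lemma}\label{Lift}
Let $g\in B_d$ with $c(g)=0$, and let $r:=\beta(4,d)$. There are $v_1,\ldots,v_r\in U_H$ such that
\[
g=\sum_{i=1}^r{v_i}^d\qquad\text{and}\qquad\sum_{i=1}^r{v_i}^{d-1}S_1=S_d\;.
\]
\end{lemma}
\begin{proof}
Let $M$ be a Buchsbaum--Eisenbud matrix of $J:=I_g\cap B^\bullet$. By hypothesis all the degrees $a_i$ are at least $k+1$. No row of $M$ is zero, since no submaximal Pfaffian is, and so $a_i\le d+1-k$. Thus $J$ has $\mu$ generators of degree $k+1$ and $\nu$ of degree $k+2$, with $\nu=0$ if $d$ is even, and
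\[
M=\begin{pmatrix}A&C\\-C^{\mathsf T}&0\end{pmatrix}\;.
\]
Here $A$ is $\mu\times\mu$, $C$ is $\mu\times\nu$, and the degrees prescribed for their entries are positive. We have $\mu\ge1$, and the Pfaffian obtained by deleting the first row and column is nonzero. This forces $\nu\le\mu-1$.

Let $\mathcal N$ be the vector space of alternating scalar matrices with the same zero block, and let $\mathcal P\subset\mathcal N$ be the subscheme defined by the submaximal Pfaffians. We claim that $\mathcal P$ is smooth of codimension three away from a closed subset of codimension at least six in $\mathcal N$.

The matrices whose upper right block has a kernel of dimension at least two form a closed set, which is empty or of codimension $2(\mu-\nu+2)\ge6$. Let $L$ be the kernel of any other matrix in $\mathcal N$. Then $L$ meets the coordinate subspace $0\oplus\K^\nu$ in dimension at most one. Hence every alternating form on $L$ extends to an alternating form on $\K^{\mu+\nu}$ for which that subspace is isotropic, that is, to an element of $\mathcal N$. In the space of all alternating matrices, $\bigwedge^2L^*$ is the normal space to the rank stratum, so $\mathcal N$ is transverse to that stratum at our matrix. In that space the Pfaffian scheme is smooth of codimension three along the stratum of corank three, and its other strata have codimension at least ten. The claim follows.

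For $N\in\mathcal N$, add $N_{ij}\zeta^{d+3-a_i-a_j}$ to the entry $(i,j)$ of $M$, for all $i,j$. Let $I\subset S^\bullet$ be generated by the submaximal Pfaffians of the new matrix. Then $I+(\zeta)=JS^\bullet+(\zeta)=I_g$. Hence $I$ has height three and is Gorenstein, $\zeta$ is a nonzerodivisor modulo $I$, and $I$ is the saturated ideal of a scheme $Z$ of degree $\al g=r$, disjoint from $H$. In the chart $\zeta=1$, the scheme $Z$ is the preimage of $\mathcal P$ under
\[
\K^3\to\mathcal N\;,\qquad\xi\mapsto M(\xi)+N\;.
\]
By the claim and Kleiman's transversality theorem \cite[III.10.8]{Ha}, applied to the translations of $\mathcal N$, the scheme $Z$ is reduced for general $N$.

By the apolarity lemma, $g$ is a linear combination of the $d$-th powers given by the $r$ points of $Z$. By Lemma~\ref{DTb} no coefficient is zero, so we can write $g=\sum{v_i}^d$ with $v_i\in U_H$. A form in $S^d$ that annihilates all the spaces ${v_i}^{d-1}S_1$ is singular at every point of $Z$, so it lies in the saturation of $I^2$. By Herzog's theorem $I^2$ is saturated. It contains no nonzero form of degree less than $2k+2$, and $2k+2>d$. Hence those spaces span $S_d$.
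\end{proof}

\begin{proposition}\label{Four}
For every $f\in S_d$ we have $\Ork f\le\beta(4,d)+\delta(f)$.
\end{proposition}
\begin{proof}
Given a closed $X\subsetneq\Ps S_1$, choose $z\in U_X$ such that $g:=f\bmod z$ has $c(g)=\delta(f)$.

Suppose that some nonzero $p\in B^k$ annihilates $g$. Choose $w\in U_X$ whose component $u$ in $B_1$ satisfies $p(u)\ne0$. If $q\in B^k$ annihilates $g-u^d$, then $\partial_{pq}u^d=0$. Since $2k\le d$, this gives $q(u)=0$, and hence $\partial_qg=0$. As $p(u)\neq 0$, we conclude that $c(g-u^d)<c(g)$. So, after subtracting from $f$ at most $\delta(f)$ powers of elements of $U_X$, we may assume that $c(g)=0$.

Let $f_\varepsilon$ be obtained from $f\in B_\bullet[z]$ by substituting $\varepsilon z$ for $z$, so that $f_0=g$. With $r:=\beta(4,d)$, consider
\[
E:=f_\varepsilon-\sum_{i=1}^r(u_i+t_iz)^d\;,\qquad u_i\in B_1\;,\quad t_i\in\K^*\;,\quad\varepsilon\in\K\;.
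\]
Lemma~\ref{Lift} gives a zero of $E$ with $\varepsilon=0$ at which the differential with respect to the $u_i,t_i$ is surjective. At this point the open conditions $\varepsilon u_i+t_iz\in U_X$ hold. By Lemma~\ref{IFT} they also hold at some zero of $E$ with $\varepsilon\ne0$. Then
\[
f=\sum_{i=1}^r\left(u_i+\frac{t_i}\varepsilon\,z\right)^d
\]
is a decomposition that avoids $X$.
\end{proof}

\begin{theorem}\label{Main4}
Let $d\ge2$. The maximum open rank of the quaternary forms $f$ of degree $d$ with $\delta(f)=0$, essentially quaternary or not, is $\beta(4,d)$. Moreover,
\[
\beta(4,d)-1\;\le\;\Ork(4,d)\;\le\;\beta(4,d)-1+\binom{\lfloor d/2\rfloor+2}2\;.
\]
\end{theorem}
\begin{proof}
For a general $g\in B_d$, regarded as an element of $S_d$, we have $\delta(g)=0$, and $\Ork g\ge\beta(4,d)$ by Lemma~\ref{DTb}. Together with Proposition~\ref{Four}, this proves the first assertion. The lower bound on $\Ork(4,d)$ is Example~\ref{Ex}. For the upper bound, a general plane section of a nonzero $f$ is nonzero, so $\delta(f)\le\dim B^k-1$, and Proposition~\ref{Four} applies.
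\end{proof}

For $d\ge5$ the generic rank of quaternary forms is $\left\lceil\frac14\binom{d+3}3\right\rceil$ by \cite{AH}. By \eqref{Beta4}, the amount by which $\Ork(4,d)$ exceeds it therefore lies between $d^2/8$ and $d^2/4$, up to $O(d)$.

\begin{remark}
Theorem~\ref{Main4} and repeated use of \eqref{Rec} give, for each fixed $n\ge4$,
\[
\Ork(n,d)\le\frac14\binom{n+d-1}d+O\left(d^{n-2}\right)\;,
\]
which is asymptotically a quarter of the bound in \cite[Remark~4.18]{BD}. As for exact values, the equality $\Ork(n,d)=\beta(n,d)-1$ holds for $n=2$ by \cite{J} and for $n=3$ by Theorem~\ref{Main}. It fails for each $n\ge5$ when $d$ is large, because the ratio of $\beta(n,d)$ to the generic rank tends to $n/2^{n-2}<1$. We expect it to hold for $n=4$, but we have not proved this. One would have to remove the term $\delta(f)$ from Proposition~\ref{Four}, and to save one more summand as in Proposition~\ref{First}.
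\end{remark}

\end{document}
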